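\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\x}{{\mathbb X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of the Attractor at a Threshold]
{Convergence of the Attractor of an Iterated Function System at a Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80, 47H09}
\keywords{iterated function system, transition attractor, nonexpansive map}

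\begin{abstract}
Let $A_t$ be the attractor of an iterated function system that is contractive
for $t<1$ and loses contractivity at $t=1$. Le\'sniak, Snigireva, Strobin and
Vince proved that $A_t$ converges as $t\to1$ when a single function, a rescaled
periodic isometry, is responsible for the loss. We prove convergence for any
finite number of such functions, which need be neither periodic nor isometric
and, in a uniformly smooth Banach space, need not be affine. They are required
to be differentiable in $t$ at $t=1$, to lose contractivity at a linear rate,
and to have relatively compact orbits at $t=1$. In finite dimensions the last
condition is necessary. In particular, a similarity family in $\R^d$ has a limit
if and only if its functions of maximal ratio have a common fixed point at the
threshold. This proves a conjecture of Vince. For irreducible and for semi-linear
affine families, the attractors converge if and only if they stay bounded.
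An example in $\R^{10}$ shows that this fails for general affine families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{iterated function system} (IFS) on a complete metric space $\x$ is a
finite nonempty set $F$ of continuous selfmaps of $\x$. It acts on the space
$\K(\x)$ of nonempty compact sets, with the Hausdorff metric $h$, by
$F(K)=\bigcup_{f\in F}f(K)$. If every $f\in F$ has Lipschitz constant
$\Lip(f)<1$, then by Hutchinson's theorem \cite{H} there is exactly one
$A\in\K(\x)$ with $F(A)=A$, and the iterates of every $K\in\K(\x)$ converge to
it. This set is the \emph{attractor} of $F$. We are concerned with the fate of
the attractor when a parameter moves to the edge of the contractive range.

\begin{definition}[\cite{V,LSSV}]
Let a family of IFSs, indexed by $t\in[0,1]$, have an attractor $A_t$ for each
$t<1$. A set $A^\bullet\in\K(\x)$ is an \textbf{upper transition attractor} of
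the family if $A_{t_n}\to A^\bullet$ for some sequence $t_n\to1$, $t_n<1$.
\end{definition}

\begin{definition}[\cite{V}]\label{def:aff}
A \textbf{one-parameter affine family} on $\R^d$ consists of functions
\[
f_{i,t}(x)=t\,f_i(x)+q_i,\qquad 1\le i\le N,
\]
with $f_i$ invertible and affine and $q_i\in\R^d$. It is a \textbf{similarity
family} if the $f_i$ are similarities, and it is \textbf{semi-linear} if
$f_{i,t}(q_i)=q_i$ for all $i$ and $t$.
\end{definition}

An affine family has an attractor exactly when $t<t_0$, where the
\emph{threshold} $t_0$ is the reciprocal of the joint spectral radius of the
linear parts of the $f_i$ \cite{V}. After rescaling $t$, we always take $t_0=1$.

\begin{example}\label{ex:intro}
On the complex plane consider the similarity family
\[
\big\{\,z\mapsto te^{i\alpha}z,\quad z\mapsto 0.4\,t\,(z-1)+1\,\big\}.
\]
If $\alpha/\pi$ is rational, then $A_t$ converges by the main theorem of
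\cite{LSSV}. That theorem does not apply if $\alpha/\pi$ is irrational.
In this case Theorem~\ref{thm:iso} below shows that $A_t$ converges to the
closed unit disk.
\end{example}

The following problem comes from \cite{V} and is Question~1.1 of \cite{LSSV}.

\begin{question}\label{q:main}
For which one-parameter affine families does $\lim_{t\to1}A_t$ exist?
\end{question}

Clearly the sets $A_t$ must stay bounded, and the best conceivable answer is
that this suffices. We show that it does suffice for all similarity families,
all semi-linear families and all irreducible families, and that it does not
suffice in general. The positive results follow from a theorem on nonlinear
families in Banach spaces.

\section{Organization - Earlier and New Results}

Vince \cite{V} conjectured that the limit exists for a class of similarity
families whose attractors stay in a fixed ball, and verified this on the line.
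The strongest earlier result known to us is the following. (Numbered references
to \cite{LSSV} are to the arXiv version.)

\begin{theorem}[{\cite[Theorem 5.2]{LSSV}}]\label{thm:old}
Let $g$ be a surjective isometry of a real Banach space whose linear part is
periodic, and put $g_t=tg+g^{-1}(0)$. Let $F_t$, $t\in[0,1]$, be an IFS whose
functions depend pointwise continuously on $t$ and have Lipschitz constants at
most $\kappa<1$. Then the attractor of $F_t\cup\{g_t\}$ converges as $t\to1$.
\end{theorem}

Question~6.2 of \cite{LSSV} asks whether periodicity can be removed in familiar
spaces, in particular for similarity families. The remaining sections are
arranged as follows.

\begin{itemize}
\item (Section~\ref{sec:traj}: Families, Orbits, and Trajectories)

The class of families is defined, and trajectories at a parameter $t<1$ are
compared with trajectories at $t=1$.
\vskip 2mm

\item (Section~\ref{sec:main}: Existence and Uniqueness of the Limit)

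The main result, Theorem~\ref{thm:main}, contains Theorem~\ref{thm:old}. It
allows any finite number of functions to lose contractivity, with no periodicity,
isometry or common fixed point assumption. Theorem~\ref{thm:smooth} shows that,
for nonlinear families, upper transition attractors are always unique precisely
when the norm is smooth.

For one function $tg+(1-t)p$, with $g$ nonexpansive, the attractor is a point.
Its convergence is a theorem of Browder \cite{B} in Hilbert space and of Reich
\cite{R} in uniformly smooth spaces, and there no compactness assumption is
needed. Our use of the duality map comes from that theory. Related limits of
scalar value functions are studied in \cite{QR,DFIZ}. Compactness of the orbits
of the non-contractive functions is a hypothesis taken from Strobin \cite{S}.
\vskip 2mm

\item (Section~\ref{sec:aff}: Isometries, Similarities, and Affine Families)

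Theorem~\ref{thm:iso} gives the exact replacement for periodicity in
Theorem~\ref{thm:old} and identifies the limit. Theorem~\ref{thm:aff} and
Corollary~\ref{cor:sim} address Question~\ref{q:main} and prove Vince's
conjecture. Theorem~\ref{thm:counter} gives an affine family with bounded
attractors and no limit. Its construction borrows from Protasov and Jungers
\cite{PJ} the idea of alternating an irrational rotation with a map that damps
one coordinate. Varney and Morris \cite{VM} developed that idea and used
Kronecker products to adjust growth rates.
\vskip 2mm

\item (Section~\ref{sec:op}: Open Problems)

Two remaining questions are stated.
\end{itemize}

\section{Families, Orbits, and Trajectories}\label{sec:traj}

In this section and the next, $\x$ is a real Banach space and
\[
H_t=F_t\cup G_t,\qquad F_t=\{f_{i,t}:1\le i\le N\},\qquad
G_t=\{g_{j,t}:1\le j\le M\},
\]
where $t\in[0,1]$, $N\ge0$ and $M\ge1$. We assume the following.
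\begin{enumerate}
\item[(C1)] There is $\kappa\in(0,1)$ with $\Lip(f_{i,t})\le\kappa$ for all $i,t$,
and $f_{i,t}(x)\to f_{i,1}(x)$ as $t\to1$ for all $i,x$.
\item[(C2)] There is $c\in(0,1]$ with $\Lip(g_{j,t})\le1-c(1-t)$ for all $j,t$.
\item[(C3)] As $t\to1$, each quotient $v_{j,t}:=(g_{j,t}-g_{j,1})/(1-t)$
converges, uniformly on bounded sets, to a function $v_j$.
\end{enumerate}
For instance, (C2) and (C3) hold if $g_{j,t}=tg_j+q_j$ with $\Lip(g_j)\le1$ and
$q_j\in\x$ arbitrary. On each bounded set $v_j$ is a uniform limit of Lipschitz
functions, so it is bounded and uniformly continuous there. For $t<1$ let $A_t$
be the attractor of $H_t$. \emph{Throughout the paper $\lambda$ stands for
$1-t$.}

For a word $w=j_1\dots j_m$ of length $|w|=m\ge0$, put
$g_{w,t}=g_{j_m,t}\circ\dots\circ g_{j_1,t}$. The \emph{$t$-trajectory} of $x_0$
along $w$ is given by $x_k=g_{j_k,t}(x_{k-1})$, $1\le k\le m$. For
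$E\subseteq\x$ let $\Orb(E)=\bigcup_w g_{w,1}(E)$. The sets $\Orb(\{x\})$ are the
\emph{orbits} of $G_1$. We write
\[
e(E,K)=\sup_{x\in E}d(x,K),\qquad
\e_K(t)=\max_i\,\sup_{z\in K}\|f_{i,t}(z)-f_{i,1}(z)\|,
\]
with $\e_K=0$ if $N=0$. By (C1), $\e_K(t)\to0$ as $t\to1$ if $K$ is compact.
Recall that a sequence in $\K(\x)$ whose union is totally bounded has a
convergent subsequence, and that a convergent sequence has a totally bounded
union.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(a)] If $A$ is an upper transition attractor, then $H_1(A)\subseteq A$.
In particular, $G_1$ then has a bounded orbit.
\item[(b)] Suppose that $G_1$ has a bounded orbit, and let $E$ be bounded. There
are $t_*<1$, $C>0$ and a closed bounded set $B\supseteq E$ such that
$H_t(B)\subseteq B$ for $t\in[t_*,1]$ and, for $t\in[t_*,1)$, we have
$A_t\subseteq B$, $\|v_{j,t}\|\le C$ on $B$, and
\begin{equation}\label{eq:close}
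\|g_{w,t}(x)-g_{w,1}(z)\|\le\|x-z\|+C\lambda|w|\qquad(x,z\in B).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_{s_n}\to A$ and $z\in A$, and take $z_n\in A_{s_n}$ with $z_n\to z$.
Then $g_{j,s_n}(z_n)\in A_{s_n}$ tends to $g_{j,1}(z)$, which therefore lies in
$A$. The same argument applies to $f_{i,1}$.

(b) Let $O$ be a bounded orbit. There is $D$ such that $\|v_{j,t}(z)\|\le D$ and
$\|f_{i,t}(z)-z\|\le D$ for $z\in O$ and $t$ near $1$. Since
$g_{j,1}(O)\subseteq O$,
\[
d(g_{j,t}(x),O)\le(1-c\lambda)\,d(x,O)+D\lambda,\qquad
d(f_{i,t}(x),O)\le\kappa\,d(x,O)+D.
\]
Choose $r\ge\max\{D/c,D/(1-\kappa)\}$ so large that $B=\{x:d(x,O)\le r\}$
contains $E$. Then $H_t(B)\subseteq B$, and so $A_t\subseteq B$. Condition (C3)
gives $C$ and $t_*$. Finally, \eqref{eq:close} follows by induction from
$\|g_{j,t}(x)-g_{j,1}(z)\|\le\|x-z\|+\lambda\|v_{j,t}(z)\|$.
\end{proof}

For the rest of this section $B$, $C$, $t_*$ are as in Lemma~\ref{lem:B}(b), and
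$t\in[t_*,1)$. Fix $m\ge1$. Iterating $A_t=H_t(A_t)$ shows that each $x\in A_t$
has one of the following forms, with $x'\in A_t$:
\[
\text{type I:}\ \ x=g_{w,t}(x'),\ |w|=m;\qquad
\text{type II:}\ \ x=g_{w,t}(f_{i,t}(x')),\ |w|<m.
\]
Let $K\subseteq B$ be compact and nonempty. Comparing $x'$ with a nearest point
of $K$ and using \eqref{eq:close}, we get, for $x$ of type II,
\begin{equation}\label{eq:II}
d\big(x,\Orb(F_1(K))\big)\le\kappa\,e(A_t,K)+\e_K(t)+C\lambda m.
\end{equation}
The next two lemmas deal with points of type I.

The space $\x$ is \emph{smooth} if every unit vector has just one norming
functional. The convex function $\psi(x)=\frac12\|x\|^2$ then has a G\^ateaux
derivative $J:\x\to\x^*$, the \emph{duality map}. It satisfies $\|Jx\|=\|x\|$ and
\begin{equation}\label{eq:J}
\psi(a)\le\psi(b)+\langle Ja,a-b\rangle\qquad(a,b\in\x).
\end{equation}
We use two standard facts \cite{C}. In a smooth space $J$ is norm-to-weak$^*$
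continuous, so $(a,b)\mapsto\langle Ja,b\rangle$ is continuous. In a
\emph{uniformly smooth} space $J$ is uniformly norm-to-norm continuous on bounded
sets. Hilbert spaces, the spaces $L^p$ with $1<p<\infty$, and smooth spaces of
finite dimension are uniformly smooth.

\begin{lemma}\label{lem:drift}
Let $\x$ be smooth. Let $(x_k)$ be a $t$-trajectory and $(z_k)$ a $1$-trajectory
along the same word $j_1\dots j_m$, $m\ge1$, and put $\psi_k=\psi(x_k-z_k)$. Then
\[
\frac1m\sum_{k=1}^m\big\langle J(x_k-z_k),v_{j_k,t}(z_{k-1})\big\rangle
\ \ge\ c\min_{0\le k\le m}\psi_k+\frac{\psi_m-\psi_0}{\lambda m}.
\]
\end{lemma}

\begin{proof}
We have
$x_k-z_k=\big(g_{j_k,t}(x_{k-1})-g_{j_k,t}(z_{k-1})\big)+\lambda v_{j_k,t}(z_{k-1})$.
By \eqref{eq:J} and (C2),
\[
\psi_k\le(1-c\lambda)\psi_{k-1}
+\lambda\big\langle J(x_k-z_k),v_{j_k,t}(z_{k-1})\big\rangle .
\]
Sum over $k$ and divide by $\lambda m$.
\end{proof}

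\begin{lemma}\label{lem:exp}
Let all $g_{j,t}$ be affine, and let $L_j$ be the linear part of $g_{j,1}$. For
$z\in B$ with $1$-trajectory $(z_k)$ along $w=j_1\dots j_m$, $m\ge1$, put
\[
\bar v(w,z)=\frac1m\sum_{k=1}^mL_{j_m}\cdots L_{j_{k+1}}\,v_{j_k}(z_{k-1}).
\]
Then $\|\bar v(w,z)\|\le C$ and, uniformly in $z$ and $w$ as $\lambda m\to0$,
\[
g_{w,t}(z)=g_{w,1}(z)+\lambda m\,\bar v(w,z)+o(\lambda m).
\]
\end{lemma}

\begin{proof}
The bound holds because $\|L_j\|\le1$. If $(y_k)$ is the $t$-trajectory of $z$,
then $y_k-z_k=L_{j_k}(y_{k-1}-z_{k-1})+\lambda v_{j_k,t}(y_{k-1})$, whence
\[
y_m-z_m=\lambda\sum_{k=1}^mL_{j_m}\cdots L_{j_{k+1}}\,v_{j_k,t}(y_{k-1}).
\]
By \eqref{eq:close}, $\|y_{k-1}-z_{k-1}\|\le C\lambda m$. So (C3) and the uniform
continuity of the $v_j$ on $B$ give
$v_{j_k,t}(y_{k-1})=v_{j_k}(z_{k-1})+o(1)$ uniformly.
\end{proof}

\section{Existence and Uniqueness of the Limit}\label{sec:main}

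We first show that any one upper transition attractor $A$ asymptotically contains
all the attractors. The idea is to follow one word at three parameter values: at
$1$, at a value $s$ for which $A_s$ is close to $A$, and at a value $t$ much
nearer to $1$ than $s$. If the word pushed points away from $A$ at the parameter
$t$, it would do so much faster at the parameter $s$, and $A_s$ could not be
close to $A$.

\begin{proposition}\label{prop:key}
Assume (C1)--(C3). Let $A$ be an upper transition attractor of $H_t$, and let
$t_n\to1$, $t_n<1$. Then $e(A_{t_n},A)\to0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\x$ is uniformly smooth;
\item[(ii)] $\x$ is smooth and $(A_{t_n})$ converges;
\item[(iii)] all $g_{j,t}$ are affine.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B\supseteq A$ from Lemma~\ref{lem:B}. If the claim fails, we may pass to a
subsequence with $\rho_n:=e(A_{t_n},A)\to\rho\in(0,\infty)$.
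\vskip 2mm

\noindent Step 1. The choice of scales.

Let $A_{s_n}\to A$ with $s_n\to1$, and put
\[
\mu_n=1-s_n,\qquad\delta_n=h(A_{s_n},A),\qquad
m_n=\lfloor\sqrt{\delta_n}/\mu_n\rfloor+1,
\]
so that $\sqrt{\delta_n}<\mu_nm_n\le\sqrt{\delta_n}+\mu_n$. Keeping $(s_n)$
unchanged, replace $(t_n)$ by a subsequence with $(1-t_n)/\mu_n\to0$. We drop the
index $n$ from $s,t,\lambda,\mu,\delta,m$ and take $n$ large. Then
\begin{equation}\label{eq:scales}
\mu m\to0,\qquad\delta=o(\mu m),\qquad\lambda=o(\mu).
\end{equation}
All $o$- and $O$-terms below refer to $n\to\infty$ and are uniform in the points,
words and operators involved.
\vskip 2mm

\noindent Step 2. Cases (i) and (ii).

Choose $x\in A_t$ with $d(x,A)=\rho_n$. If $x$ were of type II, then
\eqref{eq:II} with $K=A$ and Lemma~\ref{lem:B}(a) would give
$\rho_n\le\kappa\rho_n+o(1)$, which is false for large $n$. Hence $x=x_m$ for a
$t$-trajectory $(x_k)$ in $A_t$ along some word $j_1\dots j_m$.

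Choose $z_0\in A$ nearest to $x_0$, and $y_0\in A_s$ with
$\|y_0-z_0\|\le\delta$. Along the same word, let $(z_k)$ be the $1$-trajectory of
$z_0$ and $(y_k)$ the $s$-trajectory of $y_0$. Then $z_k\in A$ and $y_k\in A_s$.
By \eqref{eq:close}, for every $k$,
\[
\|x_0-z_0\|\le\rho_n\le\|x_m-z_m\|\le\|x_k-z_k\|+C\lambda m .
\]
Lemma~\ref{lem:drift} and (C3) therefore give
\begin{equation}\label{eq:lower}
S_n:=\frac1m\sum_{k=1}^m\big\langle J(x_k-z_k),v_{j_k}(z_{k-1})\big\rangle
\ge\frac{c\rho^2}2-o(1).
\end{equation}

On the other hand,
$x_k-y_k=\big(x_k-g_{j_k,1}(y_{k-1})\big)-\mu v_{j_k,s}(y_{k-1})$, and the first
term on the right has norm at most $\|x_{k-1}-y_{k-1}\|+C\lambda$. By
\eqref{eq:J},
\[
\psi(x_k-y_k)\le\psi(x_{k-1}-y_{k-1})+O(\lambda)
-\mu\big\langle J(x_k-y_k),v_{j_k,s}(y_{k-1})\big\rangle .
\]
Now $\|x_0-y_0\|\le\rho_n+\delta$, and $\|x_m-y_m\|\ge\rho_n-\delta>0$ because
$y_m\in A_s$. Summing over $k$ and using \eqref{eq:scales}, we obtain
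\begin{equation}\label{eq:upper}
S_n':=\frac1m\sum_{k=1}^m\big\langle J(x_k-y_k),v_{j_k,s}(y_{k-1})\big\rangle
\le\frac{2\rho_n\delta}{\mu m}+O\Big(\frac\lambda\mu\Big)=o(1).
\end{equation}

By \eqref{eq:close}, $\|y_k-z_k\|\le\delta+C\mu m=o(1)$. Thus the pairs
\[
\big(x_k-z_k,\ v_{j_k}(z_{k-1})\big)\quad\text{and}\quad
\big(x_k-y_k,\ v_{j_k,s}(y_{k-1})\big)
\]
are bounded and differ by $o(1)$. In case (i) the function
$\langle Ja,b\rangle$ is uniformly continuous on bounded sets. In case (ii) it is
continuous, and the first pair stays in a compact set independent of $n$ and $k$.
In both cases $S_n-S_n'\to0$, contradicting \eqref{eq:lower} and
\eqref{eq:upper}.
\vskip 2mm

\noindent Step 3. Case (iii): a quadratic substitute for the distance to $A$.

Let $|\cdot|$ denote the Euclidean norm, and define
\[
V(x)=\sup_T\,\min_{a\in A}|T(x-a)|^2,
\]
where $T$ runs over all linear operators of norm at most $1$ from $\x$ into
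Euclidean spaces $\R^p$, $p\ge1$. Then $0\le V(x)\le d(x,A)^2$. Moreover, if $A$
has an $\e/2$-net $a_1,\dots,a_p\in A$, then
\begin{equation}\label{eq:V}
d(x,A)\ge\e\quad\Longrightarrow\quad V(x)\ge\e^2/(4p).
\end{equation}
Indeed, take functionals $\phi_l$ of norm one with $\phi_l(x-a_l)=\|x-a_l\|$, and
let $T=p^{-1/2}(\phi_1,\dots,\phi_p)$. For every $a\in A$ some $\phi_l(x-a)$ is at
least $\e/2$.

Put $\gamma=(1-c\lambda)^m$. We claim that
\begin{equation}\label{eq:Vstep}
V(g_{w,t}(x))\le\gamma^2V(x)+o(\lambda m)\qquad(x\in B,\ |w|=m).
\end{equation}
Let $z\in A$ and $a=g_{w,1}(z)\in A$. Since $g_{w,s}$ is nonexpansive and maps
$A_s$ into itself, there is $a'\in A$ with $\|g_{w,s}(z)-a'\|\le2\delta$. By
Lemma~\ref{lem:exp} at the parameter $s$ and \eqref{eq:scales},
$a'-a=\mu m\,\bar v(w,z)+o(\mu m)$. The same lemma at the parameter $t$ now gives
\[
g_{w,t}(z)=b+o(\lambda m),\qquad\text{where}\quad
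b=(1-\theta)a+\theta a',\quad\theta=\lambda/\mu\in(0,1).
\]
For $x'=g_{w,t}(x)$ and any $T$ as above,
\[
|T(x'-b)|^2=(1-\theta)|T(x'-a)|^2+\theta|T(x'-a')|^2
-\theta(1-\theta)|T(a'-a)|^2 .
\]
The last term is $O(\theta\mu^2m^2)=o(\lambda m)$. Consequently
\[
\min_{a''\in A}|T(x'-a'')|^2\le|T(x'-g_{w,t}(z))|^2+o(\lambda m)
=\gamma^2|T'(x-z)|^2+o(\lambda m),
\]
where $T'=\gamma^{-1}T\Lambda$ and $\Lambda$ is the linear part of $g_{w,t}$. The
operator $T'$ does not depend on $z$, and $\|T'\|\le1$ by (C2). Minimizing over
$z\in A$ and then taking the supremum over $T$ proves \eqref{eq:Vstep}.
\vskip 2mm

\noindent Step 4. Case (iii): conclusion.

We have $1-\gamma^2\sim2c\lambda m$, and $V=0$ on $A$. Iterating
\eqref{eq:Vstep} therefore gives $V(g_{w,t}(z))=o(1)$, uniformly over $z\in A$
and all words $w$ whose length is a multiple of $m$. By \eqref{eq:V},
$d(g_{w,t}(z),A)=o(1)$ for such $z$ and $w$. An arbitrary word consists of fewer
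than $m$ initial letters followed by a word of this kind, and by \eqref{eq:close}
the initial letters take $z$ to within $C\lambda m$ of $A$. Hence
\[
\eta_n:=\sup_w\,e\big(g_{w,t}(A),A\big)\to0,
\]
the supremum being over all words.

Finally choose $m'$ with $(1-c\lambda)^{m'}\le\kappa$, and divide the points of
$A_t$ into types I and II using $m'$ in place of $m$. A point of either type is
within $\kappa\rho_n+\e_A(t)$ of a set $g_{w,t}(A)$. Thus
$\rho_n\le\kappa\rho_n+\e_A(t)+\eta_n$, contradicting $\rho>0$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $H_t=F_t\cup G_t$ satisfy (C1)--(C3) on a real Banach space $\x$. Assume that
$\x$ is uniformly smooth or that all $g_{j,t}$ are affine.
\begin{enumerate}
\item[(a)] If $H_t$ has an upper transition attractor $A^\bullet$, then
$\lim_{t\to1}A_t=A^\bullet$.
\item[(b)] If every orbit of $G_1$ is relatively compact, then $\lim_{t\to1}A_t$
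exists.
\item[(c)] If $\dim\x<\infty$, then $\lim_{t\to1}A_t$ exists if and only if $G_1$
has a bounded orbit.
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:old} the function $g_t$ is affine, by the Mazur--Ulam
theorem, and the orbits of $g_1$ are finite. So that theorem is a special case of
(b). The functions $f_{i,t}$ are never required to be affine.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1. Proof of (a).

Let $t_n\to1$. By Proposition~\ref{prop:key}, $e(A_{t_n},A^\bullet)\to0$. Hence
$\bigcup_nA_{t_n}$ is totally bounded, and a subsequence of $(A_{t_n})$ converges
to some $A'\subseteq A^\bullet$. The proposition, applied to $A'$ and to the
sequence that defines $A^\bullet$, gives $A^\bullet\subseteq A'$. So every
sequence $(A_{t_n})$ has a subsequence tending to $A^\bullet$, which proves (a).
\vskip 2mm

\noindent Step 2. Reduction of (b) to an estimate along one trajectory.

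The functions $g_{w,1}$ are nonexpansive, so the hypothesis of (b) makes
$\Orb(K)$ totally bounded for every compact $K$. Put
\[
\chi=\inf_{K\in\K(\x)}\ \limsup_{t\to1}\ e(A_t,K),
\]
which is finite by Lemma~\ref{lem:B}(b). If $\chi=0$, then $\bigcup_nA_{t_n}$ is
totally bounded whenever $t_n\to1$. An upper transition attractor then exists,
and (a) applies. So suppose that $\chi>0$.

Choose $K_n\in\K(\x)$ with $\limsup_{t\to1}e(A_t,K_n)<\chi+n^{-2}$. The $A_t$
with $t$ near $1$ lie in a fixed bounded set, and points of $K_n$ at distance more
than $\chi+1$ from that set can be discarded. We may therefore assume that all
$K_n$ lie in one set $B$ as in Lemma~\ref{lem:B}(b). Let $K_n'$ be the closed
convex hull of
\[
\Orb\Big(F_1(K_n)\cup\big\{g_{j,1}(z)+rv_j(z):
z\in\overline{\Orb(K_n)},\ 0\le r\le1,\ 1\le j\le M\big\}\Big).
\]
It is compact, being the closed convex hull of a totally bounded set. By the
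definition of $\chi$ we can choose $t=t_n\geq t_*$ and $x\in A_t$ with
\[
\lambda\le\tfrac1n,\qquad\e_{K_n}(t)\le\tfrac1n,\qquad
e(A_t,K_n)\le\chi+n^{-2},\qquad d(x,K_n')\ge\chi-n^{-2}.
\]
Let $m=\lceil1/(n\lambda)\rceil$, so that $1/n\le\lambda m\le2/n$, and let $n$ be
large. By \eqref{eq:II}, points of type II are within $\kappa\chi+o(1)$ of
$K_n'$. Hence $x=x_m$ for a $t$-trajectory $(x_k)$ in $A_t$ along a word
$w=j_1\dots j_m$. Let $(z_k)$ be the $1$-trajectory along $w$ of a point
$z_0\in K_n$ with $\|x_0-z_0\|\le\chi+n^{-2}$. By construction,
\begin{equation}\label{eq:p}
p_k(r):=g_{j_{k+1}\dots j_m,\,1}\big(z_k+rv_{j_k}(z_{k-1})\big)\in K_n'
\qquad(1\le k\le m,\ 0\le r\le1).
\end{equation}

\noindent Step 3. Proof of (b) for affine $g_{j,t}$.

The mean of $p_1(\lambda m),\dots,p_m(\lambda m)$ lies in $K_n'$ and equals
$z_m+\lambda m\,\bar v(w,z_0)$. By Lemma~\ref{lem:exp} it is within $o(1/n)$ of
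$g_{w,t}(z_0)$. Therefore
\[
\chi-n^{-2}\le d(x,K_n')\le(1-c\lambda)^m(\chi+n^{-2})+o(1/n)
\le\chi-\frac{c\chi}n+o(1/n),
\]
a contradiction.
\vskip 2mm

\noindent Step 4. Proof of (b) for uniformly smooth $\x$.

Since $z_m\in K_n'$, we have $\|x_m-z_m\|\ge\chi-n^{-2}$. By \eqref{eq:close},
$\|x_k-z_k\|=\chi+o(1)$ uniformly in $k$. In the notation of
Lemma~\ref{lem:drift}, $(\psi_m-\psi_0)/(\lambda m)\ge-2\chi/n$. That lemma and
(C3) provide an index $k$ such that
\[
\langle Ja,b\rangle\ge c\chi^2/3,\qquad\text{where}\quad
a=x_k-z_k,\quad b=v_{j_k}(z_{k-1}).
\]
As $\|b\|\le C$ and $J$ is uniformly continuous on bounded sets, there is
$r\in(0,1]$, independent of $n$, with $\langle J(a-rb),b\rangle\ge c\chi^2/4$. By
\eqref{eq:J},
\[
\|a-rb\|^2\le\|a\|^2-2r\langle J(a-rb),b\rangle\le\chi^2(1-rc/2)+o(1).
\]
But \eqref{eq:p} and \eqref{eq:close} give
$\chi-n^{-2}\le\|x_m-p_k(r)\|\le\|a-rb\|+2C/n$. This contradiction completes the
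proof of (b).
\vskip 2mm

\noindent Step 5. Proof of (c).

Necessity is Lemma~\ref{lem:B}(a). If one orbit of $G_1$ is bounded then, by
nonexpansiveness, all are. In finite dimensions (b) then applies.
\end{proof}

For nonlinear functions some assumption on the norm is unavoidable, and for
uniqueness the exact assumption can be named. Characterizations in a similar
spirit, for the iterates of one nonexpansive map, are due to Kohlberg and Neyman
\cite{KN}.

\begin{theorem}\label{thm:smooth}
A real Banach space $\x$ is smooth if and only if every family on $\x$ that
satisfies (C1)--(C3) has at most one upper transition attractor.
\end{theorem}

\begin{proof}
If $\x$ is smooth, any two upper transition attractors contain each other by
Proposition~\ref{prop:key}(ii).

Otherwise some unit vector $u$ has distinct norming functionals $\phi_1,\phi_2$.
Put $\phi_\pm=(\phi_1\pm\phi_2)/2$. Then $\phi_+(u)=1$, $\phi_-(u)=0$, and
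\[
|\phi_+(x)|+|\phi_-(x)|=\max\{|\phi_1(x)|,|\phi_2(x)|\}\le\|x\|.
\]
The function $\zeta(r)=\frac r2\sin\log|r|$, $\zeta(0)=0$, is $1$-Lipschitz, so
\[
g(x)=\big(\phi_+(x)+\zeta(\phi_-(x))\big)u
\]
is nonexpansive. Choose $p$ with $\phi_+(p)=0$ and $\phi_-(p)=1$. The family
$\{tg+(1-t)p\}$ satisfies (C1)--(C3). Its attractor is the single point
$\frac t2\sin(\log\lambda)\,u+\lambda p$, and so $\{ru\}$ is an upper transition
attractor for every $r\in[-\frac12,\frac12]$.
\end{proof}

Conditions (C2) and (C3) are needed even for affine functions on $\R$. In both
examples below $g_1$ is the identity and $A_t=\{\sin\log\lambda\}$, which has no
limit.

\begin{example}[Lipschitz dependence on $t$ cannot replace (C3)]
The function $g_t(x)=tx+\lambda\sin\log\lambda$ satisfies (C2) and is Lipschitz
in $t$, uniformly on bounded sets.
\end{example}

\begin{example}[Contractivity for $t<1$ cannot replace (C2)]
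The function $g_t(x)=(1-\lambda^2)x+\lambda^2\sin\log\lambda$ is a contraction
for $t<1$ and satisfies (C3).
\end{example}

\section{Isometries, Similarities, and Affine Families}\label{sec:aff}

We will twice use the fact that an isometry of a compact metric space into itself
is onto.

\subsection{One isometry}

\begin{theorem}\label{thm:iso}
Let $g$ be a surjective isometry of a real Banach space $\x$, with linear part
$\hat g$. Put $x_*=g^{-1}(0)$ and $g_t=tg+x_*$, let $F_t$ satisfy (C1), and let
$H_t=F_t\cup\{g_t\}$. Let $S$ be the smallest closed set that contains $x_*$, is
star-shaped about $x_*$, and satisfies $H_1(S)\subseteq S$.
\begin{enumerate}
\item[(a)] If $S$ is compact, then $\lim_{t\to1}A_t=S$. Otherwise $H_t$ has no
upper transition attractor.
\item[(b)] The limit exists for every choice of $F_t$ if and only if
$\{\hat g^{\,n}x:n\ge0\}$ is relatively compact for every $x\in\x$.
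\end{enumerate}
\end{theorem}

\begin{proof}
(a) Note that $g_t(x)=x_*+t\hat g(x-x_*)$. Suppose that $A_{s_n}\to A$ with
$s_n\to1$. By Lemma~\ref{lem:B}(a), $H_1(A)\subseteq A$, and so $g_1(A)=A$. Given
$z\in A$ and $r\in(0,1)$, choose positive integers $m_n$ with $s_n^{m_n}\to r$,
and points $z_n\in A$ with $g_1^{m_n}(z_n)=z$. The point
\[
g_{s_n}^{m_n}(z_n)=x_*+s_n^{m_n}(z-x_*)
\]
is within $2h(A_{s_n},A)$ of $A$. Hence $x_*+r(z-x_*)\in A$. Thus $A$ is
star-shaped about $x_*$, so $S\subseteq A$ and $S$ is compact.

Conversely, let $S$ be compact and put $\rho=e(A_t,S)$. Since $g_t(S)\subseteq S$
and $A_t=H_t(A_t)$, we have $\rho\le\max\{t\rho,\ \kappa\rho+\e_S(t)\}$. Hence
$\rho\le\e_S(t)/(1-\kappa)\to0$. So there is an upper transition attractor
contained in $S$. It equals $S$ by the first paragraph, and it is the limit by
Theorem~\ref{thm:main}(a).

(b) Sufficiency is Theorem~\ref{thm:main}(b). For necessity let $F_t$ consist of
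the constant function with value $x_*+x$. Then $S$ contains
$x_*+\hat g^{\,n}x$ for all $n$.
\end{proof}

This answers \cite[Question 6.2]{LSSV}. Periodicity can be omitted in every
finite-dimensional space. It cannot simply be omitted in separable Hilbert space,
as the shift on $\ell^2(\mathbb Z)$ shows.

\subsection{Affine families}

From now on $F_t=\{f_{i,t}\}$ denotes a one-parameter affine family on $\R^d$
with threshold $1$, as in Definition~\ref{def:aff}, and $A_t$ is its attractor.
No contractivity in a given norm is assumed. Call the family \emph{product
bounded} if the linear parts of the $f_i$ generate a bounded semigroup. Similarity
families are product bounded. So are \emph{irreducible} families, those whose
linear parts have no common invariant subspace other than $0$ and $\R^d$
\cite[Theorem 2.1]{J}.

\begin{theorem}\label{thm:aff}
If the points $q_1,\dots,q_N$ have bounded orbits under $F_1$, then
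$\lim_{t\to1}A_t$ exists. Conversely, suppose that $F_t$ has an upper transition
attractor $A^\bullet$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $F_t$ is product bounded;
\item[(ii)] $F_t$ is semi-linear;
\item[(iii)] $A^\bullet$ lies in no affine hyperplane.
\end{enumerate}
Then these orbits are bounded, and $A^\bullet=\lim_{t\to1}A_t$. In particular,
under (i) or (ii), the limit exists if and only if $\bigcup_nA_{t_n}$ is bounded
for some sequence $t_n\to1$.
\end{theorem}

\begin{proof}
Let $O$ be the union of the orbits, assumed bounded, and let $W$ be its affine
hull. Since $f_{i,t}=tf_{i,1}+(1-t)q_i$, we have $F_t(W)\subseteq W$, and so
$A_t\subseteq W$. The closed convex hull of $O-O$ is the unit ball of a norm on
the vector space $W-W$, and the linear parts of the $f_i$ map it into itself. In
this norm $\Lip(f_{i,t}|_W)\le t$. Choose an origin in $W$ and apply
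Theorem~\ref{thm:main}(c), with all the functions $f_{i,t}|_W$ placed in $G_t$.

For the converse, passing to the limit in $F_t(A_t)=A_t$ gives
$F_1(A^\bullet)\subseteq A^\bullet$. The points with bounded $F_1$-orbit thus
include $A^\bullet$, and they form an affine subspace. Under (i) or (iii) this
subspace is $\R^d$. Under (ii) each $q_i$ lies in every $A_t$, hence in
$A^\bullet$.
\end{proof}

\begin{cor}\label{cor:sim}
For a similarity family the following are equivalent:
\begin{enumerate}
\item $\lim_{t\to1}A_t$ exists;
\item $\bigcup_nA_{t_n}$ is bounded for some sequence $t_n\to1$;
\item the functions in $F_1$ that are isometries have a common fixed point.
\end{enumerate}
In particular, the conjecture of \cite{V} is true.
\end{cor}

\begin{proof}
Theorem~\ref{thm:aff} gives the equivalence of (1) and (2). Now place the
functions of maximal ratio in $G_t$. The others satisfy (C1). By
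Theorem~\ref{thm:main}(c), (1) holds if and only if $G_1$ has a bounded orbit. A
common fixed point is such an orbit. Conversely, each isometry in $G_1$ maps the
closure of a bounded orbit into itself, hence onto itself, and so fixes the center
of the smallest Euclidean ball containing it.
\end{proof}

\subsection{Bounded attractors without a limit}

The alternatives (i)--(iii) cannot be removed from Theorem~\ref{thm:aff}.

\begin{theorem}\label{thm:counter}
There is a one-parameter affine family of two functions on $\R^{10}$, with
threshold $1$, such that $\bigcup_{t<1}A_t$ is bounded and there is more than one
upper transition attractor.
\end{theorem}

\begin{proof}
Step 1. The family.

Let $\alpha\in(0,1)$ be the irrational number whose continued fraction
convergents have denominators $b_0=b_1=1$ and
$b_{n+1}=\lceil\sqrt{b_n}\,\rceil b_n+b_{n-1}$. Then
$b_n^{3/2}\le b_{n+1}\le3b_n^{3/2}$. By the standard approximation properties of
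convergents \cite{K},
\begin{equation}\label{eq:cf}
d(b_n\alpha,\mathbb Z)\le\frac1{b_{n+1}}\le b_n^{-3/2},\qquad
d(m\alpha,\mathbb Z)\ge\frac1{2b_n}\quad\text{for }1\le m<b_n.
\end{equation}
Let $R$ be the rotation of $\R^2$ through $\pi\alpha$, let
$Q=\operatorname{diag}(1,\frac12)$, and let $U$ be the upper triangular
$4\times4$ Jordan block with eigenvalue $1$. On $\R^8=\R^4\otimes\R^2$ put
\[
L_1=I\otimes R,\qquad L_2=U\otimes(Q^2R),\qquad\xi=\mathbf e_4\otimes\mathbf e_1,
\]
where the $\mathbf e_k$ are standard basis vectors. For
$(x,y_1,y_2)\in\R^8\times\R^2$ define
\begin{align*}
f_{1,t}(x,y_1,y_2)&=\Big(tL_1x,\ \ 1+\tfrac t2y_1,\ \ 1-\tfrac t2y_2\Big),\\
f_{2,t}(x,y_1,y_2)&=\Big(tL_2x+\big[1+t\big(4-\tfrac14y_1-\tfrac{27}4y_2\big)\big]\xi,
\ \ 1+\tfrac t2y_1,\ \ 1-\tfrac t2y_2\Big).
\end{align*}
These functions have the form $tf_i+q_i$, and the linear parts of $f_1,f_2$ are
block triangular with invertible diagonal blocks. A product of $k$ factors
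$L_1,L_2$ has norm $O(k^3)$, the matrix $L_1$ is orthogonal, and the remaining
diagonal entries are $\pm\frac12$. So the joint spectral radius, and with it the
threshold, is $1$.

The last two coordinates have the fixed point
$y(t)=\big((1-\frac t2)^{-1},(1+\frac t2)^{-1}\big)$. At this point the square
bracket equals
\[
\varphi(t)=\frac{(1-t)^3}{1-t^2/4}\in\big[\lambda^3,\tfrac43\lambda^3\big].
\]
Therefore $A_t=X_t\times\{y(t)\}$, where $X_t$ is the attractor of the functions
$tL_1x$ and $tL_2x+\varphi(t)\xi$. Write an address as
$1^{m_0}\,2\,1^{m_1-1}\,2\,1^{m_2-1}\,2\cdots$, with $m_0\ge0$ and $m_k\ge1$ for
$k\ge1$. The corresponding point of $X_t$ is
\begin{equation}\label{eq:point}
x=\varphi(t)\sum_{k\ge0}t^{m_0+\dots+m_k}\,(U^k\mathbf e_4)\otimes
\big(R^{m_0}Q^2R^{m_1}\cdots Q^2R^{m_k}\mathbf e_1\big).
\end{equation}
There is one term for each letter $2$ in the address, so the sum may be finite or
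empty.
\vskip 2mm

\noindent Step 2. An upper bound.

With $\vartheta=\pi m\alpha$,
\[
QR^mQ=\begin{pmatrix}\frac58\cos\vartheta&-\frac12\sin\vartheta\\[2pt]
\frac12\sin\vartheta&\frac58\cos\vartheta\end{pmatrix}
+\frac38\cos\vartheta\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Hence $\|QR^mQ\|\le\frac58+\frac38|\cos\vartheta|\le1-\frac3{16}\sin^2\vartheta$.
Let $b$ be any of the $b_n$. By \eqref{eq:cf}, $|\sin\vartheta|\ge1/b$ when
$1\le m<b$, and so
\[
\sigma:=\sup_{m\ge1}t^m\|QR^mQ\|\le\max\Big\{t^b,\ 1-\frac3{16b^2}\Big\}.
\]
Since $t^b\le1/(1+\lambda b)$, this gives $(1-\sigma)^{-1}\le(\lambda b)^{-1}+6b^2$.
Also
\[
Q^2R^{m_1}\cdots Q^2R^{m_k}=Q\,(QR^{m_1}Q)\cdots(QR^{m_k}Q)\,Q^{-1},
\]
and $|U^k\mathbf e_4|=O((k+1)^3)$. Thus \eqref{eq:point} yields absolute constants
$C_1,C_2$ such that
\begin{equation}\label{eq:size}
\max_{x\in X_t}|x|\le\frac{C_1\lambda^3}{(1-\sigma)^4}
\le C_2\Big(\frac1{\lambda b_n^4}+\lambda^3b_n^8\Big)
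\qquad\text{for all $t<1$ and all $n$.}
\end{equation}
Given $t$, choose $n$ with $b_{n-1}^4\le1/\lambda\le b_n^4$. Then
$b_n^8\le3^8b_{n-1}^{12}\le3^8\lambda^{-3}$, so the right side of \eqref{eq:size}
is at most $C_2(1+3^8)$. Hence $\bigcup_{t<1}A_t$ is bounded. For
$\lambda=b_n^{-3}$ the right side is $2C_2/b_n$, which tends to $0$. So
$\{(0,y(1))\}$ is an upper transition attractor.
\vskip 2mm

\noindent Step 3. A lower bound along another sequence.

Let $b=b_n$ be large and $\lambda=b^{-4}$. In \eqref{eq:point} take $m_0=0$ and
$m_k=2b$ for all $k\ge1$. By \eqref{eq:cf}, $R^{2b}$ is a rotation through an
angle of size $O(b^{-3/2})$. The matrix $P=Q^2R^{2b}$ therefore tends to
$\operatorname{diag}(1,\frac14)$, has determinant $\frac14$, and satisfies
$0\le\frac54-\operatorname{tr}P=O(b^{-3})$. So its larger eigenvalue $\beta$ is
real, with $0\le1-\beta=O(b^{-3})$, and the transpose of $P$ has a corresponding
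unit eigenvector $u$ that tends to $\mathbf e_1$. Put $r=t^{2b}\beta$. Then
$0<1-r=O(b^{-3})$, and
\[
\langle x,\mathbf e_1\otimes u\rangle
=\varphi(t)\langle\mathbf e_1,u\rangle\sum_{k\ge0}\binom k3r^k
=\varphi(t)\langle\mathbf e_1,u\rangle\frac{r^3}{(1-r)^4}.
\]
Since $\varphi(t)\ge b^{-12}$, this is bounded below by a positive constant. A
convergent subsequence of the attractors at $t=1-b_n^{-4}$ thus gives an upper
transition attractor different from $\{(0,y(1))\}$.
\end{proof}

\section{Open Problems}\label{sec:op}

On the line every affine family is a similarity family, so
Corollary~\ref{cor:sim} excludes the behavior in Theorem~\ref{thm:counter}.

\begin{question}
What is the least $d$ for which some one-parameter affine family on $\R^d$ has
bounded attractors that do not converge? The results above give $2\le d\le10$.
\end{question}

Smoothness gives uniqueness of the upper transition attractor, whereas our proof
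of convergence for nonlinear families uses uniform smoothness.

\begin{question}
In which infinite-dimensional smooth Banach spaces does
Theorem~\ref{thm:main}(a) hold for all families satisfying (C1)--(C3)?
\end{question}

\end{document}
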